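\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\defn#1{\textit{\textbf{\boldmath #1}}}

\title{Short Proofs for Reconfiguring Non-crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \defn{flip} exchanges one edge of a non-crossing spanning tree on $n$ points in the plane and produces another such tree. Aichholzer et al.\ [2022] bounded the number of flips between two trees by $2n-3$ in general, and by $1.5n-2$ if one tree is a monotone path or a path on points in convex position. For convex position they also obtained the bound $2d-\Omega(\log d)$, where $d$ counts the edges of one tree that are missing from the other.

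We give short, self-contained proofs of these results. The bounds in terms of $n$ come from a sweep in which a horizontal line separates the new edges from the old ones. The bound in terms of $d$ comes from comparing endpoints of intervals. That argument yields $\frac{23}{12}d<1.92\,d$ flips, which also improves the bound of about $1.95\,d$ due to Bousquet et al.\ [2024].
\end{abstract}

\section{Introduction}
\label{sec:intro}

Take two spanning trees $T_I$ and $T_F$ on the same $n$ points in the plane, each drawn with straight edges and without crossings. We want to turn $T_I$ into $T_F$ by exchanging one edge at a time, passing only through trees of the same kind. Each exchange is called a \defn{flip}. Let $h=|T_I\cap T_F|$ and $d=|T_I\setminus T_F|$. If crossings were allowed then $d$ flips would be enough, and the question is how many extra flips it takes to avoid them.

The paper of Aichholzer et al.~\cite{ABB} has two main results on this question. We give a simpler proof of each.

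\medskip
{\bf (1)} \emph{In general position $2n-3$ flips suffice. If $T_F$ is a monotone path, or if $T_F$ is a path and the points are in convex position, then $1.5n-2-h$ flips suffice.}

As in~\cite{ABB}, we first make one tree ``downward'' and the other ``upward''. The hard step in that paper is to flip between these two trees. It selects each edge to be removed from a cycle, and excludes crossings by tracing how the components of the intermediate trees arose. We fix all flips in advance, so that each intermediate tree consists of the target tree below some vertex and the starting tree above that vertex. Such a tree plainly has no crossing. See Section~\ref{sec:sweep}.

\medskip
{\bf (2)} \emph{In convex position $2d-\Omega(\log d)$ flips suffice.}

The proof in~\cite{ABB} is recursive. Each round finds an edge with few crossings and modifies both trees, with separate connectivity arguments for three kinds of flips. We pair the edges of the two trees once, and use a count of consecutive pairs to select $d/6$ of them. Sorting these by right endpoint lets us do half of them with one flip instead of two. This gives the stronger bound $2d-d/12$. See Section~\ref{sec:convex}.

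\subsection{Background and Related Results}

Avis and Fukuda~\cite{AF} showed that $2n-4$ flips always suffice, and Hernando et al.~\cite{HHMMN} found trees in convex position that need $1.5n-5$. The lower bound now stands at $(\frac{11}{7}-o(1))n$, and computing the flip distance is NP-hard~\cite{BDKUV}.

The improved upper bounds that followed~\cite{ABB} concern convex position. Bousquet, Gledel, Narboni and Pierron~\cite{BGNP} proved the bound $2n-\Omega(\sqrt n)$ and gave a shorter proof of a $1.5n$ bound when one tree is a path. Their arguments do not cover general point sets or result~(2). Bousquet, De Meyer, Pierron and Wesolek~\cite{BDPW} strengthened (2) to $\frac{22+\sqrt2}{12}d\approx1.95\,d$ by a longer analysis of a minimal counterexample, and showed that $\frac53d$ flips can be necessary. Theirs is the best earlier upper bound in terms of $d$ alone that we know of. Bjerkevik, Kleist, Ueckerdt and Vogtenhuber~\cite{BKUV} proved the bound $\frac53n-3$. Their refinement in terms of $d$ also depends on the number of common hull edges.

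We reuse several ideas from these papers, and prove everything we use. The two-phase plan, the count of sources and sinks, the reduction from convex paths to monotone paths, and the example in Proposition~\ref{prop:lower} are from~\cite{ABB}. Cutting along a common chord is used in~\cite{BDPW,BKUV}. The work closest to Section~\ref{sec:convex} is~\cite{BKUV}, which introduced the pairing of edges through gaps (our Lemma~\ref{lem:gaps}) and the scheme of flipping each pair either directly or through a hull edge. Our contributions are the sweep in Lemma~\ref{lem:sweep}, which agrees with that pairing when convex points are numbered along the hull, and the choice of the direct flips in Lemmas~\ref{lem:large} and~\ref{lem:greedy}. Our descriptions of~\cite{ABB} refer to its 2022 arXiv version; we have not compared with the journal version.

\subsection{Definitions and Terminology}

Throughout, $P$ is a set of $n\ge3$ points with no three on a line. An \defn{edge} is a segment between two of the points, and two edges \defn{cross} if they share an interior point. Unless we say otherwise, a \defn{tree} is a non-crossing spanning tree of $P$, viewed as a set of $n-1$ edges. A flip goes between two trees that differ in one edge, so flips are reversible. The edges common to the initial and final trees are \defn{happy}. A flip is \defn{perfect} if it removes an edge that lies only in the initial tree and adds an edge that lies only in the final tree. A path is \defn{monotone} if, after a rotation of the plane, it visits the points by increasing height.

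The points are in \defn{convex position} if all of them are vertices of their convex hull. In this case two edges cross exactly when their endpoints alternate around the hull, and an edge that is not a hull edge is called a \defn{chord}.

\section{A sweep for general point sets}
\label{sec:sweep}

Rotate the plane so that the points have distinct heights, and call them $v_1,\dots,v_n$ from bottom to top. The edges $v_iv_{i+1}$ are \defn{short}. A tree is \defn{downward} if every vertex except $v_n$ has exactly one higher neighbour, and \defn{upward} if every vertex except $v_1$ has exactly one lower neighbour.

A vertex of a tree $T$ is a \defn{sink} if it has no higher neighbour, and a \defn{source} if it has no lower neighbour. Let $t(T)$ count the sinks other than $v_n$, and let $s(T)$ count the sources other than $v_1$. Since $T$ has no isolated vertex, only $v_2,\dots,v_{n-1}$ can be counted, each at most once. Thus
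\begin{equation}
\label{eq:st}
s(T)+t(T)\le n-2 .
\end{equation}

\subsection{Phase 1: Making a tree downward or upward}

\begin{lemma}
\label{lem:phase1}
A tree $T$ can be made downward with $t(T)$ flips, or upward with $s(T)$ flips, while keeping all its short edges.
\end{lemma}

\begin{proof}
By symmetry we treat only the first claim. Extend $T$ to a triangulation $G$ of $P$. Every $v_i$ with $i<n$ has a higher neighbour in $G$, because the segment $v_iv_n$ starts in a triangle at $v_i$, and this triangle has a corner above $v_i$. For each $i<n$ choose one edge of $G$ going up from $v_i$. Prefer an edge of $T$, and among those prefer the short one. The $n-1$ chosen edges connect every vertex to $v_n$, so they form a downward tree $T'$, and $|T'\setminus T|=t(T)$.

Add the edges of $T'\setminus T$ to $T$ one by one, each time deleting an edge not in $T'$ from the cycle that forms. All this happens inside $G$, so no crossing occurs.
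\end{proof}

\subsection{Phase 2: Sweeping a downward tree into an upward tree}

\begin{lemma}
\label{lem:sweep}
A downward tree $T$ can be turned into an upward tree $T'$ with at most $n-1-m$ flips, where $m$ is the number of short edges in $T\cap T'$.
\end{lemma}

\begin{proof}
For $1\le i<n$, let $e_i$ be the edge of $T$ going up from $v_i$, and let $e'_i$ be the edge of $T'$ going down from $v_{i+1}$. For $1\le k\le n$ put
\[
H_k=\{e'_1,\dots,e'_{k-1}\}\cup\{e_k,\dots,e_{n-1}\}.
\]
The first set is a subtree of $T'$ spanning $v_1,\dots,v_k$, and the second is a subtree of $T$ spanning $v_k,\dots,v_n$. They lie on opposite sides of the horizontal line through $v_k$ and meet only at $v_k$. Hence $H_k$ is a non-crossing spanning tree. We have $H_1=T$ and $H_n=T'$, and $H_{k+1}$ arises from $H_k$ by replacing $e_k$ with $e'_k$. If $v_kv_{k+1}\in T\cap T'$ then $e_k=e'_k$, and this step needs no flip.
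\end{proof}

Aichholzer et al.\ also show that Phase~2 can be done with perfect flips. Our bounds do not need this, but it follows from the same sweep.

\begin{proposition}
\label{prop:perfect}
A downward tree $T$ can be turned into an upward tree $T'$ with $|T\setminus T'|$ perfect flips.
\end{proposition}

\begin{proof}
The graph $G_k=H_k\cup(T\cap T')$ is connected, and it is non-crossing because a happy edge crosses no edge of either tree. We maintain a tree $N_k$ with $T\cap G_k\subseteq N_k\subseteq G_k$, starting from $N_1=T$. If $e_k$ is happy, let $N_{k+1}=N_k$. Otherwise $N_k\setminus\{e_k\}$ lies in $G_{k+1}$ and contains $T\cap G_{k+1}$. Some edge of $G_{k+1}$ joins its two components, and this edge must belong to $T'\setminus T$. Adding it completes a perfect flip and gives $N_{k+1}$. In the end $N_n\subseteq G_n=T'$.
\end{proof}

\subsection{Combining the two phases}

\begin{theorem}
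\label{thm:general}
Any tree $T_I$ can be reconfigured to any tree $T_F$ with at most $2n-3$ flips. At most $1.5n-2-h$ flips are needed, where $h=|T_I\cap T_F|$, if
\begin{enumerate}
\item[(a)] $T_F$ is a monotone path, or
\item[(b)] $T_F$ is a path and the points are in convex position.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ be the number of short happy edges. By Lemma~\ref{lem:phase1} we can keep these edges while making one tree downward and the other upward, at a cost of either $t(T_I)+s(T_F)$ or $s(T_I)+t(T_F)$ flips. Take the cheaper option and then apply Lemma~\ref{lem:sweep}. The total is at most
\[
\frac{s(T_I)+t(T_I)}{2}+\frac{s(T_F)+t(T_F)}{2}+n-1-m ,
\]
which is at most $2n-3$ by~\eqref{eq:st}. In case (a), rotate the plane so that $T_F$ is the path $v_1v_2\cdots v_n$. Then $s(T_F)=t(T_F)=0$ and $m=h$, so the total is at most $1.5n-2-h$.

In case (b), number the points $v_1,\dots,v_n$ along $T_F$. The hull boundary consists of two chains from $v_1$ to $v_n$, and $T_F$ visits each chain in order. Indeed, if $x$ preceded $y$ on a chain but $T_F$ visited $y$ first, then the subpath from $v_1$ to $y$ would cross the subpath from $x$ to $v_n$. So we can move the points onto a circle, with $v_i$ at height $i$ and one chain on each side, without changing their cyclic order. The same pairs of edges cross as before, and now (a) applies.
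\end{proof}

For completeness we recall why (a) and (b) are tight up to an additive constant.

\begin{proposition}[\cite{ABB}]
\label{prop:lower}
For even $n\ge4$ there are a tree $T_I$ and a monotone path $T_F$ on $n$ points in convex position that are at least $1.5n-5$ flips apart.
\end{proposition}

\begin{proof}
Place $v_1$ and $v_n$ at the bottom and top of a circle, and the other points at increasing heights, odd indices on the left and even indices on the right. Let $T_F$ be the path $v_1v_2\cdots v_n$. Let $T_I$ consist of $v_1v_n$, the edges $v_1v_k$ for odd $k>1$, and the edges $v_nv_k$ for even $k<n$.

The path has $n-3$ chords, none of them in $T_I$. Each has the form $v_pv_q$ with $p$ odd and $q=p\pm1$. It crosses $v_1v_n$, the edges $v_1v_k$ with odd $k>p$, and the edges $v_nv_k$ with even $k<q$. These are $(n-1+q-p)/2\ge n/2-1$ edges of $T_I$. So it takes at least $n/2-1$ flips to insert the first of these chords, and at least $n-4$ more to insert the others.
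\end{proof}

\section{A Linear Saving for Convex Point Sets}
\label{sec:convex}

\begin{theorem}
\label{thm:convex}
Let $T_I$ and $T_F$ be trees on points in convex position, and let $d=|T_I\setminus T_F|$. Then $T_I$ can be reconfigured to $T_F$ with at most $2d-d/12$ flips, none of which removes a happy edge.
\end{theorem}

This implies the bound $2d-\Omega(\log d)$ of result (2).\footnote{The proof in~\cite{ABB} gives the explicit estimate $2d-\lfloor\log_2(d+3)\rfloor+1$. It is one flip better than ours for some $d\le36$, and never better for larger $d$.}

We use induction on $n$. A happy chord cuts each tree into two smaller trees that share this chord. We can then reconfigure the two sides one after the other, and their values of $d$ add up. So assume that no chord is happy. The hull is a cycle, so some hull edge is not happy either. Number the points $1,\dots,n$ around the hull so that this edge joins $1$ and $n$.

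Regard the edge between points $a<b$ as the interval $[a,b]$. Two edges are non-crossing exactly when they are nested or have disjoint interiors. For $1\le i<n$, \defn{gap} $i$ is the interval $[i,i+1]$, and an edge \defn{covers} the gaps it contains. Every happy edge is a gap, so the set $D$ of gaps that are not happy edges has size $d$.

We will assign edges to gaps that they cover. When $[a,b]$ is assigned to gap $i$, its left and right \defn{arms} are $[a,i]$ and $[i+1,b]$. Edges assigned to different gaps are \defn{compatible} if they cover no common gap or one lies in an arm of the other. Two facts are immediate from this definition.
\begin{enumerate}
\item[(F1)] If two edges are compatible and the first covers the gap of the second, then the second lies in an arm of the first.
\item[(F2)] The hull edge $[i,i+1]$, assigned to gap $i$, is compatible with every edge assigned to another gap.
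\end{enumerate}

\begin{lemma}[cf.~\cite{BKUV}]
\label{lem:gaps}
Assigning to each gap the shortest edge of a tree $T$ that covers it uses every edge of $T$ once, and these edges are pairwise compatible. Conversely, pairwise compatible edges, one assigned to each gap, form a tree.
\end{lemma}

\begin{proof}
Each gap is covered because $T$ is connected, and the edges covering it are nested. If an edge $e\in T$ were assigned to no gap, then the maximal edges of $T$ properly inside $e$ would cover all gaps of $e$, and so would form a cycle with $e$. As there are $n-1$ gaps and $n-1$ edges, the assignment is a bijection. Two edges that cover a common gap are nested. The shorter one does not cover the gap of the longer one, so it lies in an arm.

Conversely, the $n-1$ compatible edges are distinct and do not cross. Suppose they contain a cycle, and let $f$ be a longest edge on it. Another edge of the cycle must also cover the gap of $f$. By (F1), $f$ lies in an arm of that edge, which is therefore longer, a contradiction.
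\end{proof}

Let $e_i=[a_i,b_i]$ and $e'_i=[a'_i,b'_i]$ be the edges of $T_I$ and $T_F$ assigned to gap $i$. For $i\notin D$ both equal $[i,i+1]$. For $i\in D$ we can change $e_i$ to $e'_i$ in two steps by way of $[i,i+1]$, and we look for many gaps where one step is enough. Call a set $Y\subseteq D$ \defn{good} if for every $j\in Y$,
\begin{enumerate}
\item[(G1)] $b'_j\le b_j$, and
\item[(G2)] $e_j$ covers no gap $i\in Y$ with $i<j$.
\end{enumerate}
Subsets of good sets are good. We are free to swap the two trees and to reverse the numbering of the points, since neither affects the theorem.

\begin{lemma}
\label{lem:large}
After swapping and reversing if necessary, there is a good set of size at least $d/6$.
\end{lemma}

\begin{proof}
Swap the trees if necessary so that $X=\{j\in D: b'_j\le b_j\}$ has size at least $d/2$. The gaps $j\in X$ for which $e_j$ does not cover the preceding gap of $X$ (if there is one) form a good set. If there are at least $d/6$ of them, we are done.

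Otherwise more than $d/3$ gaps $i\in X$ are covered by $e_j$, where $j$ is the next gap of $X$ after $i$. Let $Z$ be the set of these $i$. By (F1), $e_i$ lies in the left arm of $e_j$, so $b'_i\le b_i\le j$. Thus neither $e_i$ nor $e'_i$ covers a later gap of $Z$. Once we reverse the numbering, $Z$ satisfies (G2) with respect to both trees. After a swap if necessary, at least half of $Z$ also satisfies (G1).
\end{proof}

\begin{lemma}
\label{lem:greedy}
In a non-empty good set $Y$, choose $i$ with $b'_i$ smallest, breaking ties by largest $i$. Then $e'_i$ is compatible with $e_j$ for all but at most one $j\in Y\setminus\{i\}$.
\end{lemma}

\begin{proof}
Suppose $j<i$. Since $b'_j\ge b'_i$, the edge $e'_j$ covers gap $i$. By (F1), $e'_i$ lies in the right arm of $e'_j$, and by (G1) this arm is contained in the right arm of $e_j$. So $e'_i$ and $e_j$ are compatible.

Suppose $j>i$. If $e'_i$ covered gap $j$, then (F1) would give $b'_j\le b'_i$, contrary to the choice of $i$. Hence $b'_i\le j$. So $e'_i$ and $e_j$ cover no common gap unless $b'_i\in(a_j,j]$. By (G2) the intervals $(a_j,j]$ for $j\in Y$ are pairwise disjoint, so this happens for at most one $j$.
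\end{proof}

\paragraph*{Algorithm.}
Start from $T_I$ and the good set $Y$ of Lemma~\ref{lem:large}. To \defn{park} gap $j$ means to replace $e_j$ by $[j,j+1]$.
\begin{enumerate}
\item Park every gap of $D\setminus Y$.
\item While $Y$ is non-empty, choose $i$ as in Lemma~\ref{lem:greedy} and park the exceptional gap $j$ if there is one. Then replace $e_i$ by $e'_i$, and delete $i$ and $j$ from $Y$.
\item For every parked gap $j$, replace $[j,j+1]$ by $e'_j$.
\end{enumerate}

\paragraph*{Correctness.}
The edges stay pairwise compatible. Parking preserves this by (F2). When an edge $e'_i$ is inserted, every other gap $j$ carries $[j,j+1]$, $e'_j$ or $e_j$. In the first two cases compatibility holds by (F2) and Lemma~\ref{lem:gaps}. The third case occurs only in Step~2, for non-exceptional $j\in Y$, where Lemma~\ref{lem:greedy} applies. So by Lemma~\ref{lem:gaps} each replacement is a flip or changes nothing. The process ends at $T_F$ and never touches a happy edge.

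\paragraph*{Analysis.}
Each of the $d$ gaps in $D$ has its edge replaced at most twice. Step~2 has at least $d/12$ rounds, since each round deletes at most two gaps from $Y$, and the gap $i$ chosen in a round has its edge replaced only once. Hence there are at most $2d-d/12$ flips, which proves Theorem~\ref{thm:convex}. \qed

\section{Conclusions and Open Questions}

Both proofs attach one edge of each tree to each pair of consecutive points and then schedule the exchanges. Two questions remain.
\begin{enumerate}
\item What is the least $c$ such that $cd$ flips always suffice in convex position? By~\cite{BDPW} and Theorem~\ref{thm:convex}, $\frac53\le c\le\frac{23}{12}$. Bousquet et al.~\cite{BDPW} ask whether $c=\frac53$.
\item Do $(2-\varepsilon)n$ flips suffice in general position for some $\varepsilon>0$? The proof of Theorem~\ref{thm:general} gives such a bound whenever, in some direction, a constant fraction of the vertices of one tree are neither sources nor sinks.
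\end{enumerate}

\end{document}
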